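\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the max-sum limit theorem\\ for high-dimensional panel data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the max-sum test for cross-sectional dependence in Gaussian panel regressions with $N$ units and $T$ periods. The test rests on a theorem of Feng, Jiang, Liu and Xiong: if $T/\sqrt N\to\infty$, then the sum of the squared residual correlations is asymptotically normal, their maximum is asymptotically Gumbel, and the two are asymptotically independent. We give a short, self-contained proof of the whole statement. The units are revealed one at a time, and one telescoping product yields both limit laws and their independence together. The estimates involve only moments of order at most four and at most two exceedances at a time. The same argument shows that the condition $T/\sqrt N\to\infty$ is sharp, and that after a correction of the variance it can be weakened to $\log N=o(\sqrt T)$.
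\end{abstract}

\noindent\textit{Keywords:} panel data models, cross-sectional dependence, max-sum test, asymptotic independence, martingale, extreme-value distribution.

\tableofcontents

\section{Introduction}

This paper concerns the panel regression
\begin{equation}\label{model}
y_{it}=x_{it}'\beta_i+\epsilon_{it},\qquad 1\le i\le N,\quad 1\le t\le T,
\end{equation}
in which each unit $i$ has its own non-random regressors $x_{it}\in\mathbb R^p$ and its own slope $\beta_i\in\mathbb R^p$. One wishes to test whether the errors of different units are independent, using the correlations $\hat\rho_{ij}$ between their least squares residuals.

Breusch and Pagan \cite{BP} base a test on the sum of the $\hat\rho_{ij}^2$. Pesaran \cite{P04} and Pesaran, Ullah and Yamagata \cite{PUY} propose two normalizations of this sum for large $N$. Feng, Jiang, Liu and Xiong \cite{FJLX} prove the central limit theorem (CLT) for both, and they find the Gumbel limit of $\max_{i<j}|\hat\rho_{ij}|$. Their main theorem says that, for Gaussian errors, the sum and the maximum are asymptotically independent. It justifies the max-sum test, which is designed to work against both dense and sparse alternatives.

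The proof in \cite{FJLX} uses more than thirty lemmas and has three parts. The CLT comes from a martingale argument with long moment calculations. The Gumbel law is transferred from a theorem of Cai and Jiang \cite{CJ11} by comparing residuals with errors. Independence is then obtained by inclusion-exclusion. For every $n$, this step bounds the probability of each pattern of $n$ large correlations, with the help of Slepian's lemma, and it uses moments of order $6n$ to remove the units involved from the sum.

Inclusion-exclusion followed by removal of terms is the usual route to such results; see Li and Xue \cite{LX} and Heiny and Kleemann \cite{HK}. Jiang and Pham \cite{JP} follow it for uniform points on a sphere, which is the case $p=0$ of \eqref{model}, assuming $\log N=o(\sqrt T)$. Recently Shi \cite{Shi} has organized the method into a general criterion. To obtain a joint limit from that criterion one still controls exceedances of every fixed order, builds an independent proxy of the sum for each finite set of them, and supplies the CLT separately.

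Here we take another route. When the units are revealed in order, unit $j$ adds a martingale increment of size $N^{-1/2}$ to the normalized sum, and it creates a large correlation with probability $O(N^{-1})$. By H\"older's inequality these two effects interact only at order $N^{-1/2}\cdot N^{-3/4}$, which is negligible even after summing over $j$. Hence the estimates that give the two marginal laws also give their independence.

\section{The three tests}

\subsection{Problem description}

Let $\bx_i=(x_{i1},\dots,x_{iT})'$ and $\epsilon_i=(\epsilon_{i1},\dots,\epsilon_{iT})'$. Throughout, $p\ge0$ is fixed, $T=T_N\to\infty$, and all limits are taken as $N\to\infty$. The $T\times p$ matrices $\bx_i$ have rank $p$ and are otherwise arbitrary. We always work under the null hypothesis
\begin{equation}\label{null}
\epsilon_1,\dots,\epsilon_N\ \text{are independent},\qquad \epsilon_i\sim N_T(\mathbf 0,\sigma_i^2\bI_T),\quad\sigma_i>0 .
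\end{equation}
Put
\[
m=T-p,\qquad \bA_i=\bx_i(\bx_i'\bx_i)^{-1}\bx_i',\qquad \bP_i=\bI_T-\bA_i,
\]
with $\bA_i=\mathbf 0$ if $p=0$. Then $\bP_i$ is the orthogonal projection onto an $m$-dimensional subspace $V_i$, and unit $i$ has residual vector $\bP_i\epsilon_i$. The residual correlations are
\[
\hat\rho_{ij}=\bu_i'\bu_j,\qquad\text{where}\quad \bu_i=\bP_i\epsilon_i/\|\bP_i\epsilon_i\| .
\]
By \eqref{null}, the $\bu_i$ are independent and $\bu_i$ is uniform on the unit sphere of $V_i$.

\subsection{Test statistics}

The sum statistic and its centering constant are
\[
S_N=T\sum_{1\le i<j\le N}\hat\rho_{ij}^2,\qquad \mu_N=\frac{T}{m^2}\sum_{1\le i<j\le N}\tr(\bP_i\bP_j).
\]
The max statistic and its normalized form are
\[
L_N=\max_{1\le i<j\le N}|\hat\rho_{ij}|,\qquad L_N^*=TL_N^2-4\log N+\log\log N .
\]
Let $\Phi$ be the standard normal distribution function and let $F(y)=\exp(-e^{-y/2}/\sqrt{8\pi})$. The max-sum statistic of \cite{FJLX} is the smaller of the two $p$-values,
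\[
C_N=\min\big\{1-\Phi\big((S_N-\mu_N)/N\big),\ 1-F(L_N^*)\big\}.
\]
We also treat the adjusted sum of \cite{PUY},
\[
Q_N=\sqrt{\frac{2}{N(N-1)}}\sum_{1\le i<j\le N}\frac{m\hat\rho_{ij}^2-m^{-1}\tr(\bP_i\bP_j)}{v_{ij}},
\]
where $v_{ij}>0$ and
\[
v_{ij}^2=\Big(\frac{3}{(m+2)^2}-\frac1{m^2}\Big)[\tr(\bP_i\bP_j)]^2+\frac{6}{(m+2)^2}\tr[(\bP_i\bP_j)^2].
\]
This agrees with the formula in \cite{FJLX}, since $(m-8)(m+2)+24=(m-2)(m-4)$.

\subsection{Contributions}

Our main contribution is a short proof of Theorem \ref{main} below. No lemma of \cite{FJLX}, martingale CLT or Poisson approximation theorem is quoted. The only limit theorem used is L\'evy's continuity theorem. The proof is short for two reasons. First, independence needs no argument of its own. Second, the regressors are handled by one-sided bounds. They enter the conditional variances and the conditional exceedance probabilities through orthogonal projections, which can only decrease these quantities. The loss therefore has a fixed sign, and it is enough to bound its mean. This replaces both the long variance calculations of \cite{FJLX} and the uniform comparison of residuals with errors.

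The ingredients have classical sources. Lemma \ref{joint} combines the characteristic function proof of the martingale CLT (see Brown \cite{Brown}) with Freedman's \cite{Fr} condition for a Poisson limit. It belongs to the theory of infinitely divisible limits of martingales of Brown and Eagleson \cite{BE}, and we claim no novelty for the lemma itself. The transform in its proof is the hybrid characteristic-distribution function of Chow and Teugels \cite{CT}. We split the sum by the Hoeffding decomposition and view the degenerate part as a martingale, as in Hall \cite{Hall}. For martingale CLTs in the case without regressors, see Schott \cite{Schott} and Paindaveine and Verdebout \cite{PV}; in that case our matrices $\bY_i$ are the summands in Bingham's test \cite{Bi}. Lemma \ref{tail} is a standard estimate, and conditioning on the vector shared by two correlations is also a known device; see \cite{CJ12,CFJ}. Increments like those in Section \ref{last} are used by Hounyo, Kao and Kim \cite{HKK}, who find a variance correction caused by serial correlation when $N$ and $T$ are proportional.

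\section{Theoretical results}

We state the results for the sum, for the maximum, and then for the pair. All theorems are proved in Section \ref{proofs}.

\subsection{The limit law for the sum test}

\begin{theorem}\label{sum}
If $T/\sqrt N\to\infty$, then both $(S_N-\mu_N)/N$ and $Q_N$ converge in distribution to $N(0,1)$.
\end{theorem}

This is the content of Theorems 1 and 2 of \cite{FJLX}. We follow the numbering of the arXiv version.

\subsection{The limit law for the max test}

\begin{theorem}\label{max}
If $\log N=o(\sqrt T)$, then $P(L_N^*\le y)\to F(y)$ for every $y\in\mathbb R$.
\end{theorem}

Theorem 5 of \cite{FJLX} gives this limit when $\log N=o(T^{1/3})$, for the larger class of subgaussian errors.

\subsection{The limit law for the max-sum test}

The next statement is the main theorem of \cite{FJLX}, their Theorem 6, with both marginal limits included.

\begin{theorem}\label{main}
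If $T/\sqrt N\to\infty$, then for all $x,y\in\mathbb R$,
\begin{equation}\label{goal}
P\Big(\frac{S_N-\mu_N}{N}\le x,\ L_N^*\le y\Big)\to\Phi(x)F(y).
\end{equation}
\end{theorem}

By the continuous mapping theorem, the two $p$-values converge jointly to independent uniform variables on $[0,1]$. This gives the level of the max-sum test.

\begin{coro}
If $T/\sqrt N\to\infty$, then $P(C_N<w)\to2w-w^2$ for $0\le w\le1$. In particular, the test that rejects when $C_N<1-\sqrt{1-\alpha}$ has asymptotic level $\alpha$.
\end{coro}

The concluding section of \cite{FJLX} asks whether $T/\sqrt N\to\infty$ can be relaxed, and how $S_N$ behaves in other regimes. A few more lines of the same proof answer both questions. Set
\begin{equation}\label{Dj}
\bD_j=\frac1m\sum_{i\ne j}\bA_i,\qquad d_j=\tr[(\bP_j\bD_j)^2]-\frac{[\tr(\bP_j\bD_j)]^2}{m},\qquad \tau_N=\Big(N^2+2\sum_{j=1}^Nd_j\Big)^{1/2}.
\end{equation}
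These quantities depend only on the regressors.

\begin{theorem}\label{beyond}
If $T\to\infty$ at any rate, then $(S_N-\mu_N)/\tau_N$ converges in distribution to $N(0,1)$. If $\log N=o(\sqrt T)$, then \eqref{goal} holds with $(S_N-\mu_N)/\tau_N$ in place of $(S_N-\mu_N)/N$.
\end{theorem}

\begin{remark}
Let $p=1$, and take $\bx_i=\mathbf a$ for odd $i$ and $\bx_i=\mathbf b$ for even $i$, where $\mathbf a$ and $\mathbf b$ are orthonormal. For odd $j$ we have $\bP_j\bD_j=m^{-1}\lfloor N/2\rfloor\,\mathbf b\mathbf b'$, and similarly for even $j$. So $d_j\sim N^2/(4T^2)$ uniformly in $j$, and
\[
\frac{\tau_N^2}{N^2}=1+(1+o(1))\frac{N}{2T^2}.
\]
For this design $(S_N-\mu_N)/N$ tends to $N(0,1)$ if and only if $T/\sqrt N\to\infty$. Thus the growth condition in Theorems \ref{sum} and \ref{main} is sharp. On the other hand, if all units share the same regressors, then $d_j=0$ and $\tau_N=N$.
\end{remark}

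\section{Concluding remarks}

We have obtained the null theory of the max-sum test from one martingale argument. Two comments on its scope follow.

1. The hypotheses enter at separate places. The degenerate part of the sum needs only $T\to\infty$, and the maximum needs only $\log N=o(\sqrt T)$. The full condition $T/\sqrt N\to\infty$ serves only to discard the linear part of the sum.

2. Normality is used to make each $\bu_i$ uniform on a sphere, and it is also assumed in Theorems 1, 2 and 6 of \cite{FJLX}. Theorems 3--5 of that paper treat the maximum alone for non-Gaussian errors. We neither use nor reprove those extensions.

\section{Proof}\label{proofs}

We take $N$ large enough that $m\ge3$. For symmetric $T\times T$ matrices we write $\ip{\bM_1}{\bM_2}=\tr(\bM_1\bM_2)$ and $\|\bM\|^2=\ip{\bM}{\bM}$. The indicator of an event $B$ is $I(B)$, and $\ii=\sqrt{-1}$. Except in Lemma \ref{joint}, where the filtration is arbitrary, $\F_j=\sigma(\bu_1,\dots,\bu_j)$ and $\F_0$ is trivial.

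\subsection{The proofs of Theorems \ref{sum}, \ref{max} and \ref{main}}

Lemma \ref{joint} reduces the problem to a condition (S) on the sum and a condition (M) on the maximum. No condition links the two, so we check them separately.

\subsubsection{Prelude: a martingale and a sequence of rare events}

\begin{lemma}\label{joint}
For each $N$, let $\F_0\subset\dots\subset\F_N$ be $\sigma$-algebras. For $1\le j\le N$, let $X_j$ be $\F_j$-measurable with $E(X_j|\F_{j-1})=0$, let $B_j\in\F_j$, and let $a_j,b_j\ge0$ be constants. All of these may depend on $N$. Assume that, for some $\lambda\in[0,\infty)$,
\begin{align}
&\sum_ja_j\to1,\quad \max_ja_j\to0,\quad \sum_jE\big|E(X_j^2|\F_{j-1})-a_j\big|\to0,\quad\sum_jEX_j^4\to0;\tag{S}\\
&\sum_jb_j\to\lambda,\quad \max_jb_j\to0,\quad \sum_jE\big|P(B_j|\F_{j-1})-b_j\big|\to0.\tag{M}
\end{align}
Set $U_N=\sum_jX_j$ and $\Omega_N=\bigcap_jB_j^c$. Then $P(\Omega_N)\to e^{-\lambda}$, and $P(U_N\le x,\,\Omega_N)\to\Phi(x)e^{-\lambda}$ for every $x\in\mathbb R$.
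\end{lemma}

\noindent\textbf{Proof of Lemma \ref{joint}.} Fix $t\in\mathbb R$. Put $\gamma_j=t^2a_j/2+b_j$ and
\[
W_j=e^{\ii tX_j}I(B_j^c)=e^{\ii tX_j}-I(B_j)-(e^{\ii tX_j}-1)I(B_j).
\]
For real $s$ and $\gamma\ge0$ we have $|e^{\ii s}-1-\ii s+s^2/2|\le|s|^3$, $|e^{\ii s}-1|\le|s|$ and $|e^{-\gamma}-1+\gamma|\le\gamma^2$. Hence $\delta_j:=E|E(W_j|\F_{j-1})-e^{-\gamma_j}|$ satisfies
\begin{align*}
\delta_j\le{}&\frac{t^2}{2}E\big|E(X_j^2|\F_{j-1})-a_j\big|+E\big|P(B_j|\F_{j-1})-b_j\big|+\gamma_j^2\\
&+|t|^3E|X_j|^3+|t|\,E\big[|X_j|I(B_j)\big].
\end{align*}
By (S) and (M), the sum over $j$ of the first line tends to zero, and $\sum_jEX_j^2$ and $\sum_jP(B_j)$ stay bounded. For the second line, H\"older's inequality gives
\begin{align*}
\sum_jE|X_j|^3&\le\Big(\sum_jEX_j^4\Big)^{1/2}\Big(\sum_jEX_j^2\Big)^{1/2}\to0,\\
\sum_jE\big[|X_j|I(B_j)\big]&\le\Big(\sum_jEX_j^4\Big)^{1/4}\Big(\sum_jP(B_j)\Big)^{3/4}\to0 .
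\end{align*}
Thus $\sum_j\delta_j\to0$.

Let $\phi_0=1$ and $\phi_j=E(W_1\cdots W_j)$. The product $W_1\cdots W_{j-1}$ is $\F_{j-1}$-measurable and has modulus at most one, so $|\phi_j-e^{-\gamma_j}\phi_{j-1}|\le\delta_j$. Telescoping gives $|\phi_N-\exp(-\sum_j\gamma_j)|\le\sum_j\delta_j$, and therefore
\[
E\big[e^{\ii tU_N}I(\Omega_N)\big]=\phi_N\to e^{-t^2/2}e^{-\lambda}.
\]
At $t=0$ this says that $P(\Omega_N)\to e^{-\lambda}>0$. Dividing, we get $E(e^{\ii tU_N}|\Omega_N)\to e^{-t^2/2}$ for every $t$. L\'evy's continuity theorem now yields $P(U_N\le x|\Omega_N)\to\Phi(x)$. \hfill$\Box$

\subsubsection{Intermezzo 1: verification of condition (S)}

Let $H_i$ be the space of symmetric matrices $\bM$ with $\bM\bA_i=\mathbf 0$ and $\tr\bM=0$. Let $\Pi_i$ be the orthogonal projection onto $H_i$. Define
\[
\bY_i=\bu_i\bu_i'-\frac1m\bP_i,\qquad \bZ_j=\sum_{i<j}\bY_i,\qquad c=\frac{2}{m(m+2)} .
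\]
The $\bY_i$ are independent, $\bY_i\in H_i$, and $\|\bY_i\|^2=1-1/m$. Note that $c\le2/m^2$ and $cT^2\to2$.

\begin{lemma}\label{moments}
We have $E\bY_i=\mathbf 0$. For every non-random symmetric matrix $\bM$,
\[
E\ip{\bY_i}{\bM}^2=c\|\Pi_i\bM\|^2\qquad\text{and}\qquad E\ip{\bY_i}{\bM}^4\le15c^2\|\Pi_i\bM\|^4 .
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{moments}.} Since $\bY_i\in H_i$, we may assume that $\bM\in H_i$. Then $\ip{\bY_i}{\bM}=\bu_i'\bM\bu_i$, and $V_i$ has an orthonormal basis of eigenvectors of $\bM$. The eigenvalues $\theta_1,\dots,\theta_m$ satisfy $\sum_k\theta_k=0$ and $\sum_k\theta_k^2=\|\bM\|^2$. In this basis $\bg=\bP_i\epsilon_i/\sigma_i$ has i.i.d.\ $N(0,1)$ coordinates $g_k$, and
\[
\|\bg\|^2\,\ip{\bY_i}{\bM}=\sum_{k=1}^m\theta_k(g_k^2-1).
\]
As $E(g_k^2-1)^2=2$ and $E(g_k^2-1)^4=60$, the right side has mean zero, second moment $2\|\bM\|^2$, and fourth moment $60\sum_k\theta_k^4+12\sum_{k\ne l}\theta_k^2\theta_l^2\le60\|\bM\|^4$. On the left side, $\|\bg\|$ is independent of $\bu_i=\bg/\|\bg\|$. The claims follow from $E\|\bg\|^4=m(m+2)$ and $E\|\bg\|^8\ge m^2(m+2)^2$. \hfill$\Box$

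\medskip

In particular, $E(\bu_i\bu_i')=\bP_i/m$. Moreover,
\begin{equation}\label{orth}
\text{the variables }\ip{\bY_i}{\bY_k},\ i<k,\text{ are centered and uncorrelated, with variance at most }c.
\end{equation}
Indeed, of two different pairs, one contains an index that the other does not, and averaging over the matrix with that index gives zero. The variance bound is Lemma \ref{moments}, applied conditionally on $\bY_k$.

\begin{lemma}\label{condS}
For $1\le j\le N$,
\begin{equation}\label{Zbounds}
E\big|\|\Pi_j\bZ_j\|^2-(j-1)\big|\le\frac{(2p+3)N}{m}\qquad\text{and}\qquad E\|\bZ_j\|^4\le2N^2 .
\end{equation}
Consequently, the martingale differences $X_j=(T/N)\ip{\bY_j}{\bZ_j}$ satisfy {\rm(S)} with $a_j=cT^2(j-1)/N^2$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{condS}.} We first leave out the projection. We have
\[
\|\bZ_j\|^2=(j-1)\Big(1-\frac1m\Big)+2\sum_{i<k<j}\ip{\bY_i}{\bY_k},
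\]
so \eqref{orth} gives $\Var(\|\bZ_j\|^2)\le2cN^2\le4N^2/m^2$. It follows that $E\|\bZ_j\|^4\le2N^2$ and
\begin{equation}\label{noproj}
E\big|\|\bZ_j\|^2-(j-1)\big|\le3N/m .
\end{equation}
The loss from projecting is $\|\bZ_j\|^2-\|\Pi_j\bZ_j\|^2=\|\bZ_j-\Pi_j\bZ_j\|^2$. It is non-negative, and its mean is $\sum_{i<j}E\|\bY_i-\Pi_j\bY_i\|^2$ because the $\bY_i$ are independent and centered.

A matrix $\bM\in H_i$ lies in $H_j$ exactly when $\bM\bx_j=\mathbf 0$. The $p$ columns of $\bM\bx_j$ belong to $V_i$, so this imposes at most $pm$ linear conditions. Thus the orthogonal complement of $H_i\cap H_j$ in $H_i$ has an orthonormal basis $\bM_1,\dots,\bM_r$ with $r\le pm$. The distance from $\bY_i$ to $H_j$ is at most its distance to $H_i\cap H_j$. By Lemma \ref{moments},
\[
E\|\bY_i-\Pi_j\bY_i\|^2\le\sum_{k=1}^rE\ip{\bY_i}{\bM_k}^2=cr\le\frac{2p}{m}.
\]
The mean loss is therefore at most $2pN/m$. Together with \eqref{noproj}, this proves \eqref{Zbounds}.

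Finally, $\bZ_j$ is $\F_{j-1}$-measurable and $\bY_j$ is independent of $\F_{j-1}$. So Lemma \ref{moments} applies conditionally with $\bM=\bZ_j$. It gives $E(X_j|\F_{j-1})=0$ and $E(X_j^2|\F_{j-1})=cT^2N^{-2}\|\Pi_j\bZ_j\|^2$, as well as $EX_j^4\le15(cT^2)^2N^{-4}E\|\bZ_j\|^4$. By \eqref{Zbounds},
\[
\sum_jE\big|E(X_j^2|\F_{j-1})-a_j\big|\le\frac{(2p+3)cT^2}{m}\to0,\qquad \sum_jEX_j^4\le\frac{30(cT^2)^2}{N}\to0 .
\]
Since $cT^2\to2$, we also have $\sum_ja_j\to1$ and $\max_ja_j\to0$. \hfill$\Box$

\subsubsection{Intermezzo 2: verification of condition (M)}

Fix $y\in\mathbb R$ and put $\lambda=e^{-y/2}/\sqrt{8\pi}$, so that $F(y)=e^{-\lambda}$. For $0\le z\le\infty$ let $G(z)=P(|\xi|>z)$, where $\xi$ is one coordinate of a uniform unit vector in $\mathbb R^m$.

\begin{lemma}\label{tail}
Assume $\log N=o(\sqrt T)$. If $z=z_N>0$ and $mz^2=4\log N-\log\log N+y+o(1)$, then $N^2G(z)\to2\lambda$.
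\end{lemma}

\noindent\textbf{Proof of Lemma \ref{tail}.} The density of $\xi$ on $(-1,1)$ is $\kappa_m(1-s^2)^{(m-3)/2}$, where
\[
\kappa_m=\frac{\Gamma(m/2)}{\sqrt\pi\,\Gamma((m-1)/2)}\sim\sqrt{\frac{m}{2\pi}} .
\]
We integrate the identity
\[
-\frac{d}{ds}\,\frac{(1-s^2)^{(m-1)/2}}{s}=(m-2+s^{-2})(1-s^2)^{(m-3)/2}
\]
over $[z,1]$. On this interval $m-2+s^{-2}\sim m$ uniformly, because $mz^2\to\infty$. Using also $mz^4\to0$, we obtain
\[
G(z)\sim\frac{2\kappa_m(1-z^2)^{(m-1)/2}}{mz}\sim\sqrt{\frac2\pi}\,\frac{e^{-mz^2/2}}{\sqrt{mz^2}}\sim\frac{e^{-y/2}}{\sqrt{2\pi}\,N^2}=\frac{2\lambda}{N^2}.
\]
This is the claim. \hfill$\Box$

\medskip

For large $N$ define
\begin{equation}\label{events}
l_N=\Big(\frac{4\log N-\log\log N+y}{T}\Big)^{1/2},\qquad B_{ij}=\{|\hat\rho_{ij}|>l_N\},\qquad B_j=\bigcup_{i<j}B_{ij}.
\end{equation}

\begin{lemma}\label{condM}
Assume $\log N=o(\sqrt T)$ and let $q=G(l_N)$. Then the events $B_j\in\F_j$ satisfy {\rm(M)} with $b_j=(j-1)q$.
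\end{lemma}

\noindent\textbf{Proof of Lemma \ref{condM}.} Lemma \ref{tail} gives $N^2q\to2\lambda$, so $\sum_jb_j\to\lambda$ and $\max_jb_j\to0$. For any $i\ne j$ we have $\hat\rho_{ij}=(\bP_j\bu_i)'\bu_j$, and $\bu_j$ is uniform on the unit sphere of $V_j$. Hence
\begin{equation}\label{onesided}
P(B_{ij}|\bu_i)=G\big(l_N/\|\bP_j\bu_i\|\big)\le q .
\end{equation}
By the union bound, $P(B_j|\F_{j-1})\le b_j$. So the last sum in (M) equals $\sum_j[b_j-P(B_j)]$, and we only need a lower bound on $P(B_j)$.

The non-negative variable $1-\|\bP_j\bu_i\|^2=\bu_i'\bA_j\bu_i$ has mean $\tr(\bA_j\bP_i)/m\le p/m$. By Markov's inequality it exceeds $m^{-1/2}$ with probability at most $pm^{-1/2}$. Thus \eqref{onesided} gives
\[
q\ge P(B_{ij})\ge q_*:=(1-pm^{-1/2})\,G\big(l_N(1-m^{-1/2})^{-1/2}\big).
\]
Since $m^{-1/2}\log N\to0$, Lemma \ref{tail} shows that $N^2q_*\to2\lambda$ as well.

For $i<k<j$, the events $B_{ij}$ and $B_{kj}$ are conditionally independent given $\bu_j$. Each has conditional probability at most $q$, by \eqref{onesided} with the two indices exchanged. Hence $P(B_{ij}\cap B_{kj})\le q^2$, and
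\[
P(B_j)\ge\sum_{i<j}P(B_{ij})-\sum_{i<k<j}P(B_{ij}\cap B_{kj})\ge(j-1)q_*-N^2q^2 .
\]
Therefore $\sum_j[b_j-P(B_j)]\le N^2(q-q_*)+N^3q^2\to0$. \hfill$\Box$

\subsubsection{Finale: proofs of Theorems \ref{sum}, \ref{max} and \ref{main}}

Expand $\hat\rho_{ij}^2=\ip{\bY_i+\bP_i/m}{\bY_j+\bP_j/m}$. Since $\tr\bY_i=0$, we have $\ip{\bY_i}{\bP_j}=-\ip{\bY_i}{\bA_j}$, and so
\begin{equation}\label{hoeff}
\hat\rho_{ij}^2-\frac{\tr(\bP_i\bP_j)}{m^2}=\ip{\bY_i}{\bY_j}-\frac1m\ip{\bY_i}{\bA_j}-\frac1m\ip{\bY_j}{\bA_i}.
\end{equation}
Summing over $i<j$, with $\bD_j$ as in \eqref{Dj}, we get
\begin{equation}\label{split}
\frac{S_N-\mu_N}{N}=\frac TN\sum_{j=1}^N\ip{\bY_j}{\bZ_j}-\frac TN\sum_{j=1}^N\ip{\bY_j}{\bD_j}=:U_N-R_N .
\end{equation}
The terms of $R_N$ are independent and centered. Also $\|\bD_j\|\le N\sqrt p/m$, because $\|\bA_i\|^2=p$. By Lemma \ref{moments},
\begin{equation}\label{rem}
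ER_N^2\le cT^2\cdot\frac{pN}{m^2}\to0\qquad\text{if }T/\sqrt N\to\infty .
\end{equation}

\medskip

\noindent\textbf{Proof of Theorems \ref{max} and \ref{main}.} In both theorems $\log N=o(\sqrt T)$. By Lemmas \ref{condS} and \ref{condM}, Lemma \ref{joint} applies to $U_N$ from \eqref{split} and the events $B_j$ from \eqref{events}. Here $\Omega_N=\{L_N\le l_N\}=\{L_N^*\le y\}$ and $e^{-\lambda}=F(y)$. Thus
\[
P(L_N^*\le y)\to F(y)\qquad\text{and}\qquad P(U_N\le x,\ L_N^*\le y)\to\Phi(x)F(y)
\]
for all $x$ and $y$. The first limit is Theorem \ref{max}. If $T/\sqrt N\to\infty$, then $R_N\to0$ in probability by \eqref{rem}. As $\Phi$ is continuous, we may replace $U_N$ by $U_N-R_N$ in the second limit, which gives \eqref{goal}. \hfill$\Box$

\medskip

\noindent\textbf{Proof of Theorem \ref{sum}.} Apply Lemma \ref{joint} to the same $U_N$, now with $B_j=\emptyset$ and $b_j=0$. With \eqref{rem}, this gives the CLT for $(S_N-\mu_N)/N$.

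For $Q_N$, note that $m-p\le\tr(\bP_i\bP_j)\le m$ and $0\le\tr[(\bP_i\bP_j)^2]\le m$. So $v_{ij}^2\to2$ uniformly in $i<j$, and
\[
Q_N-\frac{S_N-\mu_N}{N}=\frac TN\sum_{i<j}w_{ij}\Big(\hat\rho_{ij}^2-\frac{\tr(\bP_i\bP_j)}{m^2}\Big),\qquad w_{ij}=\frac{m}{Tv_{ij}}\sqrt{\frac{2N}{N-1}}-1,
\]
where $w:=\max_{i<j}|w_{ij}|\to0$. Insert \eqref{hoeff}. By \eqref{orth}, the part formed by the terms $\ip{\bY_i}{\bY_j}$ has second moment at most $w^2cT^2$. The remaining part has second moment at most $w^2cT^2pN/m^2$, as in \eqref{rem}. Hence $Q_N-(S_N-\mu_N)/N\to0$ in probability. \hfill$\Box$

\subsection{The proof of Theorem \ref{beyond}}\label{last}

This time we keep the linear part inside the martingale. For symmetric $\bM$, the matrix $\bP_j\bM\bP_j-m^{-1}\tr(\bP_j\bM)\bP_j$ lies in $H_j$ and has the same inner product as $\bM$ with every element of $H_j$. So it equals $\Pi_j\bM$. It follows that
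\[
d_j=\|\Pi_j\bD_j\|^2\in[0,\,pN^2/m^2],\qquad\text{and hence}\qquad N^2\le\sum_j(N+d_j)\le\tau_N^2 .
\]
Define
\[
X_j=\frac{T}{\tau_N}\ip{\bY_j}{\bZ_j-\bD_j},\qquad a_j=\frac{cT^2(j-1+d_j)}{\tau_N^2}.
\]
The $X_j$ are martingale differences, and $\sum_jX_j=(S_N-\mu_N)/\tau_N$ by \eqref{split}. We check (S). First,
\[
\sum_ja_j=\frac{cT^2}{2}\Big(1-\frac{N}{\tau_N^2}\Big)\to1,\qquad \max_ja_j\le cT^2\Big(\frac1N+\frac{p}{m^2}\Big)\to0 .
\]
Next, Lemma \ref{moments} gives
\[
E(X_j^2|\F_{j-1})-a_j=\frac{cT^2}{\tau_N^2}\Big[\|\Pi_j\bZ_j\|^2-(j-1)-2\ip{\bZ_j}{\Pi_j\bD_j}\Big].
\]
By independence and the same lemma, $E\ip{\bZ_j}{\Pi_j\bD_j}^2\le cNd_j\le(N+d_j)^2/m^2$. Combining this with \eqref{Zbounds}, we obtain
\[
\sum_jE\big|E(X_j^2|\F_{j-1})-a_j\big|\le\frac{cT^2}{\tau_N^2}\cdot\frac{2p+5}{m}\sum_j(N+d_j)\le\frac{(2p+5)cT^2}{m}\to0 .
\]
Finally, $\|\Pi_j(\bZ_j-\bD_j)\|^4\le8(\|\bZ_j\|^4+d_j^2)$, so Lemma \ref{moments} and \eqref{Zbounds} give
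\[
\sum_jEX_j^4\le\frac{120(cT^2)^2}{\tau_N^4}\sum_j(2N^2+d_j^2)\le120(cT^2)^2\Big(\frac2N+\frac{p}{m^2}\Big)\to0 .
\]
Thus (S) holds. Lemma \ref{joint} with $B_j=\emptyset$ and $b_j=0$ proves the first assertion. With the events in \eqref{events} and Lemma \ref{condM}, it proves the second. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Bi} Bingham, C. (1974). An antipodally symmetric distribution on the sphere. \textit{Ann. Statist.} \textbf{2} 1201--1225.

\bibitem{BP} Breusch, T. S. and Pagan, A. R. (1980). The Lagrange multiplier test and its applications to model specification in econometrics. \textit{Rev. Econom. Stud.} \textbf{47} 239--253.

\bibitem{Brown} Brown, B. M. (1971). Martingale central limit theorems. \textit{Ann. Math. Statist.} \textbf{42} 59--66.

\bibitem{BE} Brown, B. M. and Eagleson, G. K. (1971). Martingale convergence to infinitely divisible laws with finite variances. \textit{Trans. Amer. Math. Soc.} \textbf{162} 449--453.

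\bibitem{CFJ} Cai, T. T., Fan, J. and Jiang, T. (2013). Distributions of angles in random packing on spheres. \textit{J. Mach. Learn. Res.} \textbf{14} 1837--1864.

\bibitem{CJ11} Cai, T. T. and Jiang, T. (2011). Limiting laws of coherence of random matrices with applications to testing covariance structure and construction of compressed sensing matrices. \textit{Ann. Statist.} \textbf{39} 1496--1525.

\bibitem{CJ12} Cai, T. T. and Jiang, T. (2012). Phase transition in limiting distributions of coherence of high-dimensional random matrices. \textit{J. Multivariate Anal.} \textbf{107} 24--39.

\bibitem{CT} Chow, T. L. and Teugels, J. L. (1979). The sum and the maximum of i.i.d.\ random variables. In \textit{Proceedings of the Second Prague Symposium on Asymptotic Statistics} 81--92. North-Holland, Amsterdam.

\bibitem{FJLX} Feng, L., Jiang, T., Liu, B. and Xiong, W. (2020). Max-sum tests for cross-sectional dependence of high-dimensional panel data. arXiv:2007.03911. Journal version: Max-sum tests for cross-sectional independence of high-dimensional panel data, \textit{Ann. Statist.} \textbf{50} (2022) 1124--1143.

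\bibitem{Fr} Freedman, D. (1974). The Poisson approximation for dependent events. \textit{Ann. Probab.} \textbf{2} 256--269.

\bibitem{Hall} Hall, P. (1984). Central limit theorem for integrated square error of multivariate nonparametric density estimators. \textit{J. Multivariate Anal.} \textbf{14} 1--16.

\bibitem{HK} Heiny, J. and Kleemann, C. (2023). Asymptotic independence of point process and Frobenius norm of a large sample covariance matrix. arXiv:2302.13914.

\bibitem{HKK} Hounyo, U., Kao, C. and Kim, M. S. (2026). A high-dimensional LM test for cross-sectional independence with serially correlated data. arXiv:2611.02308.

\bibitem{JP} Jiang, T. and Pham, T. (2025). Asymptotic analysis of high-dimensional uniformity tests under heavy-tailed alternatives. arXiv:2506.00393.

\bibitem{LX} Li, D. and Xue, L. (2015). Joint limiting laws for high-dimensional independence tests. arXiv:1512.08819.

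\bibitem{PV} Paindaveine, D. and Verdebout, T. (2016). On high-dimensional sign tests. \textit{Bernoulli} \textbf{22} 1745--1769.

\bibitem{P04} Pesaran, M. H. (2004). General diagnostic tests for cross section dependence in panels. Cambridge Working Papers in Economics No.\ 0435.

\bibitem{PUY} Pesaran, M. H., Ullah, A. and Yamagata, T. (2008). A bias-adjusted LM test of error cross-section independence. \textit{Econom. J.} \textbf{11} 105--127.

\bibitem{Schott} Schott, J. R. (2005). Testing for complete independence in high dimensions. \textit{Biometrika} \textbf{92} 951--956.

\bibitem{Shi} Shi, H. (2026). A note on the finite-exceedance dependence principle for sum--maximum asymptotic independence. arXiv:2611.03351.

\end{thebibliography}

\end{document}
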